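\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{W^{1,\varphi}}
\newcommand{\Wo}{W^{1,\varphi}_0}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Criteria for boundary continuity and higher integrability]{Necessary and sufficient conditions for boundary continuity and higher integrability in obstacle problems with generalized Orlicz growth}
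\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For obstacle problems with generalized Orlicz growth we characterize the boundary points at which minimizers attain their boundary values, and the open sets in which their gradients satisfy a reverse H\"older inequality up to the boundary. The first condition is of Wiener type and requires neither differentiability nor strict convexity of the integrand. The second is a capacity density condition, which we make explicit for Orlicz, variable exponent and double phase growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $E:=\R^n\setminus\Omega$. We are concerned with the boundary behaviour of functions that minimize
\[
\F(u,\Omega):=\int_\Omega\phi(x,|\nabla u|)\,dx
\]
in the class $\K^f_\psi(\Omega)$ of all $u\in f+\Wo(\Omega)$ with $u\ge\psi$ almost everywhere. The integrand has generalized Orlicz growth. Model cases are $t^p$, Orlicz functions $\phi(t)$, the variable exponent integrand $t^{p(x)}$ and the double phase integrand $t^p+a(x)t^q$. The assumptions named below are defined in Section~\ref{sec:prop}.

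Karppinen \cite{Kar} proved two theorems on this problem. The first gives continuity at boundary points satisfying a capacity fatness condition, for strictly convex $\phi$ with both (A1) and (A1-$n$); it builds on the obstacle-free result of Harjulehto and H\"ast\"o \cite{HHb}. The second gives global higher integrability of the gradient under the measure density condition $|E\cap B(z,r)|\ge cr^n$. We replace both hypotheses on the boundary by conditions that are necessary as well as sufficient.

Let $C^h_\phi(K,U)$ be the infimum of the energies of functions in $\Wo(U)$ which are at least $h$ near $K$. For $x_0\in\partial\Omega$ put
\[
\gamma(r):=C^1_\phi\big(E\cap\overline B(x_0,r),B(x_0,2r)\big),\qquad g(t):=\frac{\phi(x_0,t)}t .
\]
We call $E$ \emph{$\phi$-thin} at $x_0$ if
\begin{equation}\label{eq:thin}
\int_0^1g^{-1}\Big(\frac{\gamma(r)}{r^{n-1}}\Big)\,dr<\infty\qquad\text{and}\qquad\lim_{r\to0}\gamma(r)=0 .
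\end{equation}
The second requirement is automatic if $r^n\phi(x_0,1/r)\to0$, but in general it cannot be omitted (Remark~\ref{rem:thin}).

\begin{thm}[Wiener criterion]\label{thm:wiener}
Let $\phi\in\Phi_c(\R^n)$ satisfy (A0), (aInc), (aDec) and at least one of (A1) and (A1-$n$). For $x_0\in\partial\Omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is not $\phi$-thin at $x_0$.
\item[(ii)] Let $f\in\W(\Omega)$ have a finite limit $f(x_0)$ at $x_0$, let $\psi:\Omega\to[-\infty,\infty)$ be measurable, and let $u$ be any minimizer in $\K^f_\psi(\Omega)$, assumed bounded near $x_0$ if (A1) fails. Then
\[
\essliminf_{x\to x_0}u\ge f(x_0),\qquad
\esslimsup_{x\to x_0}u=\max\Big\{f(x_0),\esslimsup_{x\to x_0}\psi\Big\}.
\]
\item[(iii)] For every $f\in C_0^\infty(\R^n)$, every minimizer in $\K^f_{-\infty}(\Omega)$ has the essential limit $f(x_0)$ at $x_0$.
\end{enumerate}
\end{thm}

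At such a point $u$ therefore tends to $f(x_0)$ exactly when $\esslimsup_{x\to x_0}\psi\le f(x_0)$. This compatibility is implicit in \cite{Kar}, where $f$ is replaced by $\max\{f,\psi\}$. The fatness condition of \cite{Kar} implies (i), see Remark~\ref{rem:thin}.

For the $p$-Laplacian the criterion is due to Maz'ya \cite{Maz} and Kilpel\"ainen and Mal\'y \cite{KM}; for the corresponding obstacle problem see \cite{BB}. Variable exponent and Orlicz growth were treated in \cite{AK} and \cite{LL}. The closest result is the Wiener criterion of Benyaiche and Khlifi \cite{BKh}. It has no obstacle and assumes that $\phi$ is $C^1$, strictly convex and satisfies both (A1) and (A1-$n$). Hadzhy and Voitovych \cite{HV} gave a sufficient condition of Wiener type for bounded solutions of equations under non-logarithmic conditions. Theorem~\ref{thm:wiener} needs only convexity and one of the two continuity assumptions. For instance, for bounded double phase minimizers with bounded $a\in C^{0,\alpha}$ it gives a necessary and sufficient condition in the whole range $q\le p+\alpha$.

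For the second result let $E^*$ be what remains of $E$ after discarding the points near which $E$ has zero capacity (Definition~\ref{def:null}). We call $E$ \emph{uniformly $\phi$-fat} if there are $c_*,R\in(0,1]$ such that
\begin{equation}\label{eq:fat}
C_\phi^{\lambda r}\big(E\cap\overline B(z,r),B(z,2r)\big)\ge c_*\min\{r^n\phi(z,\lambda),1\}
\end{equation}
for all $z\in E^*$, $0<r\le R$ and $\lambda\ge1$. A function $u\in\K^f_\psi(\Omega)$ is a \emph{$Q$-quasiminimizer} if $\F(u,\{u\ne v\})\le Q\F(v,\{u\ne v\})$ for all $v\in\K^f_\psi(\Omega)$. In the next theorem $f\in\W(\Omega)$, and either $\psi\in\W(\Omega)$, or $\psi\equiv-\infty$ and $\nabla\psi:=0$. We abbreviate
\[
G:=\phi(\cdot,|\nabla u|)\chi_\Omega,\qquad H:=\big(\phi(\cdot,|\nabla f|)+\phi(\cdot,|\nabla\psi|)\big)\chi_\Omega .
\]

\begin{thm}[Higher integrability up to the boundary]\label{thm:higher}
Let $\phi\in\Phi_w(\R^n)$ satisfy (A0), (A1), (aInc) and (aDec).
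\begin{enumerate}
\item[(a)] Let $E$ be uniformly $\phi$-fat and $Q,T\ge1$. There are $\varepsilon_0,C>0$, depending only on $n,\phi,c_*,Q,T$, such that every $Q$-quasiminimizer $u\in\K^f_\psi(\Omega)$ satisfies
\begin{equation}\label{eq:RH}
\fint_BG^{1+\varepsilon}dx\le C\bigg[\Big(\fint_{2B}G\,dx\Big)^{1+\varepsilon}+\fint_{2B}H^{1+\varepsilon}dx+1\bigg]
\end{equation}
for $0<\varepsilon\le\varepsilon_0$ and all balls $B\subset\R^n$ of radius at most $R$ with $\int_{2B}(G+H)\,dx\le T$. In particular, if $\int_\Omega(G+H)\,dx\le T$, then
\begin{equation}\label{eq:global}
\int_\Omega G^{1+\varepsilon}dx\le C'\bigg[\Big(\int_\Omega G\,dx\Big)^{1+\varepsilon}+\int_\Omega H^{1+\varepsilon}dx+1\bigg],
\end{equation}
where $C'$ depends also on $R$ and the diameter of $\Omega$.
\item[(b)] Conversely, let $\phi$ be convex. Suppose that, for some $\varepsilon,C,R>0$, inequality \eqref{eq:RH} holds for all $f,\psi\in\W(\Omega)$, all minimizers in $\K^f_\psi(\Omega)$ and all balls of radius at most $R$ with $\int_{2B}(G+H)\,dx\le1$. Then $E$ is uniformly $\phi$-fat.
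\end{enumerate}
\end{thm}

Taking $T=1$ and small balls, we see that $H\in L^{1+\varepsilon}$ implies $G\in L^{1+\varepsilon}$ in a range of $\varepsilon$ that does not depend on the energy. The necessity in (b) concerns the estimate \eqref{eq:RH}; it is not claimed for mere integrability of $G^{1+\varepsilon}$. Measure density implies \eqref{eq:fat}, but \eqref{eq:fat} also admits slits and other parts of the complement that have no volume (Remark~\ref{rem:density}).

For $\phi=t^p$, part (a) goes back to Kilpel\"ainen and Koskela \cite{KK}, who also pointed out that $p$-fatness is essentially sharp. For variable exponents see \cite{EHL}. The closest result is due to B\"auerlein, Kurki Sch\"atzler and Ricc\`o \cite{BKR}. They treat double phase functionals with $q/p<1+\alpha/n$ and no obstacle, assuming that $E$ is $q$-fat, and $p$-fat near the zeros of $a$ on $\partial\Omega$. They ask for the optimal condition on $\Omega$ and for an extension to generalized $\Phi$-functions. Theorem~\ref{thm:higher} answers both questions for the estimate \eqref{eq:RH}. In Section~\ref{sec:special} we deduce that their condition is necessary, up to removable sets, and that it remains sufficient when $q/p=1+\alpha/n$. Capacities at varying heights were used earlier in \cite{BKo,BKR}.

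The proof of Theorem~\ref{thm:wiener} follows the classical comparison with potentials \cite{HKM} in one direction, and the Poisson modification on annuli of Trudinger and Wang \cite{TW} (see also \cite{KoKu}) in the other. Those arguments use the Riesz measure of a supersolution. We replace it by an inequality between energies, so that the only regularity result needed is Harnack's inequality from \cite{HHL}. For Theorem~\ref{thm:higher}(a) the usual tool would be Lewis's self-improvement of fatness \cite{Lew}. We prove instead a boundary Poincar\'e inequality in which the full energy has an arbitrarily small coefficient, and this is enough for Gehring's lemma. For (b) we apply \eqref{eq:RH} to potentials and show that a small capacity density becomes smaller at each subsequent scale.

\section{Properties of generalized $\Phi$-functions and capacities}\label{sec:prop}

Our general reference is \cite{HH}. A function $\phi:\R^n\times[0,\infty)\to[0,\infty]$ belongs to $\Phi_w(\R^n)$ if it is measurable in $x$, increasing and left-continuous in $t$, satisfies $\phi(x,0)=\phi(x,0+)=0$ and $\phi(x,t)\to\infty$ as $t\to\infty$, and $\phi(x,t)/t$ is $L$-almost increasing in $t$. Here a function $\xi$ is $L$-almost increasing if $\xi(t)\le L\xi(t')$ for $t\le t'$, and $L$-almost decreasing if this holds for $t\ge t'$. We write $\phi\in\Phi_c(\R^n)$ if $\phi$ is also convex in $t$. For a ball $B$, let $\phi^+_B(t)$ and $\phi^-_B(t)$ be the supremum and infimum of $\phi(\cdot,t)$ over $B$, and let $(\phi_B^-)^{-1}(\tau):=\inf\{t:\phi^-_B(t)\ge\tau\}$. With fixed $\beta\in(0,1)$, $L\ge1$ and $1<p\le q<\infty$, the assumptions are as follows.
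\begin{itemize}
\item[] (A0): $\phi(x,\beta)\le1\le\phi(x,1/\beta)$ for all $x$.
\item[] (A1): $\phi^+_B(\beta t)\le\phi^-_B(t)$ for all balls $B$ and $1\le t\le(\phi^-_B)^{-1}(1/|B|)$.
\item[] (A1-$n$): $\phi^+_B(\beta t)\le\phi^-_B(t)$ for all balls $B$ and $1\le t\le1/\operatorname{diam}B$.
\item[] (aInc): $\phi(x,t)/t^p$ is $L$-almost increasing in $t$ for all $x$.
\item[] (aDec): $\phi(x,t)/t^q$ is $L$-almost decreasing in $t$ for all $x$.
\end{itemize}

\emph{From now on $\phi$ satisfies (A0), (aInc), (aDec) and at least one of (A1) and (A1-$n$).} The constants in $\lesssim$ and $\approx$ depend on $n,p,q,L,\beta$ and on the quantities indicated. We have
\begin{equation}\label{eq:growth}
\phi(x,1)\approx1,\qquad \min\{a^p,a^q\}\phi(x,t)\lesssim\phi(x,at)\lesssim\max\{a^p,a^q\}\phi(x,t),
\end{equation}
and likewise for $\phi_B^\pm$. These estimates are used without mention. The convex function $\int_0^t\sup_{0<\sigma\le\tau}\phi(x,\sigma)/\sigma\,d\tau$ is comparable to $\phi$. Passing to it changes only the constants in Theorem~\ref{thm:higher}(a) and in Section~\ref{sec:special}. \emph{We therefore also assume that $\phi$ is convex.} Then $g$ is an increasing homeomorphism of $[0,\infty)$, and both $g$ and $g^{-1}$ are doubling.

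Let $B$ have radius $r$ and let $t,T\ge1$. Then
\begin{equation}\label{eq:A1}
\phi_B^+(t)\lesssim_T\phi_B^-(t)\quad\text{if}\quad
\begin{cases}\text{(A1) holds and } r^n\phi_B^-(t)\le T,\text{ or}\\ \text{(A1-$n$) holds and } rt\le T.\end{cases}
\end{equation}
To see this, take a small $a=a(T)$, apply the assumption to $at$ if $at\ge1$, and use \eqref{eq:growth} otherwise. In particular, (A1) gives
\begin{equation}\label{eq:min}
\min\{r^n\phi(y,t),1\}\lesssim r^n\phi_B^-(t)\qquad(y\in B,\ t\ge1).
\end{equation}
For $1\le s\le p$ the function $(\phi_B^-)^{1/s}$ is comparable to a convex one, by the construction above. Hence
\begin{equation}\label{eq:jensen}
\phi^-_B\Big(\fint_B|v|\,dx\Big)\lesssim\Big(\fint_B\phi(x,|v|)^{1/s}dx\Big)^s .
\end{equation}

The letter $U$ denotes a bounded open set. The space $\W(U)$ consists of the weakly differentiable $v$ for which $\phi(\cdot,|v|)$ and $\phi(\cdot,|\nabla v|)$ are integrable, and similarly for $\W(\R^n)$. With the Luxemburg norm it is a reflexive Banach space in which norm and modular convergence agree \cite{HH}. The closure of $C_0^\infty(U)$ is $\Wo(U)$, and its elements are extended by zero. We write $v_B:=\fint_Bv\,dx$ and $\F(v):=\F(v,\R^n)$. The $L^1$-Poincar\'e inequality and \eqref{eq:jensen} give
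\begin{equation}\label{eq:fried}
r^n\phi_B^-\big(|v|_B/r\big)\lesssim\F(v)\qquad(v\in\Wo(B)).
\end{equation}
A \emph{cut-off} is a smooth compactly supported function with values in $[0,1]$.

\begin{defn}
For compact $K\subset U$ and $h>0$, a \emph{test function} is a $v\in\Wo(U)$ with $v\ge h$ a.e.\ in a neighbourhood of $K$. The \emph{capacity at height $h$}, $C^h_\phi(K,U)$, is the infimum of $\F(v)$ over test functions. The closure of the set of test functions in $\Wo(U)$ is denoted by $S^h(K,U)$.
\end{defn}

Since $\F$ is continuous, the infimum may be taken over $S^h(K,U)$, or over compactly supported test functions. The latter shows that $\gamma$ is upper semicontinuous, so the integral in \eqref{eq:thin} is defined. The capacity increases with $h$ and $K$ and decreases with $U$. Moreover $C_\phi^{ah}\approx_aC^h_\phi$, and $C^{ah}_\phi\le aC_\phi^h$ for $a\le1$.

\begin{defn}\label{def:null}
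A compact set $K$ is \emph{null} if there are $v_i\to0$ in $\W(\R^n)$ with $v_i\ge1$ a.e.\ near $K$. The set $E^*$ consists of those $z\in E$ for which none of the sets $E\cap\overline B(z,r)$, $r>0$, is null.
\end{defn}

One may take $0\le v_i\le1$, with support in a prescribed neighbourhood of $K$. Null sets have measure zero, and finite unions of null sets are null. The set $E^*$ is closed, and compact subsets of $E\setminus E^*$ are null.

\section{Auxiliary results}

The first lemma is known under (A1), see \cite{HH,Kar}. We include a proof that covers both cases.

\begin{lem}\label{lem:zero}
Let $v\in\W(U)$. If $v$ has compact support in $U$, or if $|v|\le w$ for some $w\in\Wo(U)$, then $v\in\Wo(U)$.
\end{lem}

\begin{proof}
Let $v$ have compact support. Its truncations converge to it, so we may assume that $v$ is bounded. For the mollification $v_\delta$, the number $t=|\nabla v_\delta(x)|$ satisfies $\delta t\lesssim\|v\|_\infty$ and $t\lesssim\fint_{B(x,\delta)}|\nabla v|\,dy$. By \eqref{eq:jensen} and either case of \eqref{eq:A1},
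\[
\phi(x,|\nabla v_\delta(x)|)\le C(v)\Big(\fint_{B(x,\delta)}\phi(y,|\nabla v|)\,dy+1\Big).
\]
The right-hand side converges in $L^1(U)$. Thus $v_\delta\to v$ in $\W(U)$ by the generalized dominated convergence theorem.

If $|v|\le w$, take $w_i\in C^\infty_0(U)$ with $w_i\to w$. The functions $\max\{\min\{v,|w_i|\},-|w_i|\}$ have compact support. They converge to $v$ because maximum and minimum are continuous operations in $\W(U)$ \cite[Lemma~3.3]{Kar}.
\end{proof}

By approximation with test functions, $S^h(K,U)$ is convex, its members are at least $h$ a.e.\ on $K$, and it is stable under the following operations:
\begin{itemize}
\item passing to a larger function in $\Wo(U)$, or truncating to $[0,h]$;
\item multiplying by a cut-off that equals $1$ near $K$;
\item adding a function in $\Wo(U\setminus K)$.
\end{itemize}
If $K\subset E$, the last item applies to $\eta w$ with $\eta\in C_0^\infty(U)$ and $w\in\Wo(\Omega)$.

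\begin{lem}\label{lem:remov}
Let $B$ be a ball. Then $C^h_\phi(E\cap\overline B,2B)=C^h_\phi(E^*\cap\overline B,2B)$. If $B\cap E^*=\emptyset$ and $v\in\W(\Omega)$, then $\eta v\in\Wo(\Omega)$ for all $\eta\in C_0^\infty(B)$; moreover $|B\setminus\Omega|=0$ and $v\in\W(B)$.
\end{lem}

\begin{proof}
Let $v\in\Wo(2B)$ be at least $h$ in an open set $V\supset E^*\cap\overline B$. Take $v_i\in\Wo(2B)$ as in Definition~\ref{def:null} for the null set $(E\cap\overline B)\setminus V$. Then $\max\{v,hv_i\}$ is a test function for $E\cap\overline B$ with energy at most $\F(v)+o(1)$. This proves the first claim.

For the second we may assume that $v$ is bounded. Take $0\le v_i\le1$ for the null set $E\cap\spt\eta$. The functions $\eta v(1-v_i)$ have compact support in $\Omega$ and converge to $\eta v$. Since $\eta$ is arbitrary, the remaining assertions follow.
\end{proof}

The next inequality is a version of those in \cite[Section~6.3]{HH} and \cite{HHL}, with an arbitrary bound for the energy. From here on $s:=\min\{p,1+\frac1{2n}\}$.

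\begin{prop}[Sobolev--Poincar\'e inequality]\label{prop:SP}
Assume (A1). If $B$ has radius $r$, $v\in\W(B)$ and $\F(v,B)\le T$, then
\[
\phi_B^+\Big(\fint_B|\nabla v|\,dx\Big)+\fint_B\phi\Big(x,\frac{|v-v_B|}r\Big)dx\lesssim_T\Big(\fint_B\phi(x,|\nabla v|)^{1/s}dx\Big)^s+1 .
\]
\end{prop}

\begin{proof}
Let $w:=|\nabla v|\chi_B$ and $P:=\phi(\cdot,w)^{1/s}$. For any ball $D$ we have $|D|\phi_D^-(w_D)\lesssim T$ by \eqref{eq:jensen}. So \eqref{eq:A1} and \eqref{eq:jensen} give $\phi_D^+(w_D)\lesssim_T(P_D)^s+1$. The choice $D=B$ handles the first term. The Riesz potential estimate gives $|v(x)-v_B|\lesssim r\sum_{k\ge1}2^{-k}w_{B(x,2^{2-k}r)}$ a.e.\ in $B$. By convexity and Young's convolution inequality, the second term is at most a constant times
\[
1+\sum_{k\ge1}2^{-k}\fint_B\big(P_{B(x,2^{2-k}r)}\big)^sdx\lesssim1+\sum_{k\ge1}2^{-k+kn(s-1)}(P_B)^s .
\]
The series converges since $n(s-1)\le\frac12$.
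\end{proof}

We use the standard iteration lemma \cite[Lemma~6.1]{Giu}: if $Z\ge0$ is bounded on $[1,2]$, $0\le\theta<1$, and $Z(a)\le\theta Z(b)+A(b-a)^{-\kappa}$ for $1\le a<b\le2$, then $Z(1)\le C(\theta,\kappa)A$.

Gehring's lemma with a small multiple of the leading term on the right is due to Giaquinta and Modica \cite{GM}. It matters here that the coefficient does not depend on $A$, so we recall the proof.

\begin{lem}[Gehring's lemma]\label{lem:gehring}
Let $G,H\in L^1(2B_0)$ be non-negative and suppose that
\begin{equation}\label{eq:gehring}
\fint_BG\,dx\le\frac12\fint_{6B}G\,dx+A\Big(\fint_{6B}G^{1/s}dx\Big)^s+A\fint_{6B}H\,dx
\end{equation}
for all balls with $6B\subset2B_0$. There are $\varepsilon_0,C>0$, depending only on $n,s,A$, such that for $0<\varepsilon\le\varepsilon_0$
\[
\fint_{B_0}G^{1+\varepsilon}dx\le C\Big(\fint_{2B_0}G\,dx\Big)^{1+\varepsilon}+C\fint_{2B_0}H^{1+\varepsilon}dx .
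\]
\end{lem}

\begin{proof}
We may take $B_0$ to be the unit ball. Let $1\le a<b\le2$ and $t>t_0:=(60/(b-a))^nG_{2B_0}$. Almost every point of $aB_0\cap\{G>t\}$ is the centre of a largest ball $B$ of radius at most $b-a$ with $G_B=t$. Its radius is less than $(b-a)/30$, so $G_{6B}\le t$ and $G_{30B}\le t$. Thus \eqref{eq:gehring} gives
\[
\frac t2\le A\fint_{6B}\big(t^{1-1/s}G^{1/s}+H\big)\,dx .
\]
Choose $\kappa>0$ with $A(\kappa^{1/s}+\kappa)\le\frac14$ and set
\[
P_t:=t^{1-1/s}G^{1/s}\chi_{\{G>\kappa t\}}+H\chi_{\{H>\kappa t\}} .
\]
Then $\int_{30B}G\,dx\le t|30B|\le C\int_{6B}P_t\,dx$. Vitali's covering lemma for the balls $6B$ yields $\int_{aB_0\cap\{G>t\}}G\,dx\le C\int_{bB_0}P_t\,dx$.

Let $Z(a):=\int_{aB_0}G\min\{G,N\}^\varepsilon dx$ with $\varepsilon\le1$. Multiplying by $\varepsilon t^{\varepsilon-1}$ and integrating over $t_0<t<N$, we obtain
\[
Z(a)\le t_0^\varepsilon\int_{2B_0}G\,dx+C\varepsilon Z(b)+C\int_{2B_0}H^{1+\varepsilon}dx .
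\]
For $C\varepsilon\le\frac12$ we apply the iteration lemma and let $N\to\infty$.
\end{proof}

\section{Properties of minimizers and potentials}

A function $v\in\W(U)$ is a \emph{minimizer} in $U$ if $\F(v,U)\le\F(v+\xi,U)$ for all $\xi\in\Wo(U)$. It is a \emph{superminimizer} if this holds for $\xi\ge0$, and a \emph{subminimizer} if it holds for $\xi\le0$. A function with both properties is a minimizer, as one sees by splitting $\xi=\xi_+-\xi_-$.

The minimization problems below are solved by the direct method. Minimizing sequences are bounded in $\W$ after truncation when the data are bounded. Unbounded data occur only in balls and under (A1), where Proposition~\ref{prop:SP} and \eqref{eq:fried} give the bound. Since minimizers need not be unique, we use the identity
\begin{equation}\label{eq:lattice}
\F(\max\{v,w\},U)+\F(\min\{v,w\},U)=\F(v,U)+\F(w,U)
\end{equation}
in place of a comparison principle.

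\begin{lem}\label{lem:comp}
Let $v,w\in\W(U)$. If $v$ is a superminimizer and $(w-v)_+\in\Wo(U)$, then $\F(\min\{v,w\},U)\le\F(w,U)$. If $v$ is a subminimizer and $(v-w)_+\in\Wo(U)$, then $\F(\max\{v,w\},U)\le\F(w,U)$. For constant $w$ it follows that $v\ge w$ and $v\le w$, respectively.
\end{lem}

\begin{proof}
In the first case $\F(\max\{v,w\},U)\ge\F(v,U)$, and \eqref{eq:lattice} applies. If $w$ is constant, then $(w-v)_+\in\Wo(U)$ has zero gradient and so vanishes. The second case is symmetric.
\end{proof}

We call the last assertion the minimum and maximum principle. In this section and the next we write
\[
B_r:=B(x_0,r),\quad A_r:=B_{2r}\setminus\overline B_r,\quad\Sigma_r:=\partial B_{3r/2},\quad K_r:=E\cap\overline B_r .
\]

\begin{prop}[Harnack's inequality \cite{HHL}]\label{prop:harnack}
Let $r\le1$ and let $(U,\Sigma)$ be either $(A_r,\Sigma_r)$ or $(B_{2r},\overline B_{3r/2})$. Let $v\ge0$ be a minimizer in $U$ with $\F(v,U)\le1$. If (A1) fails, assume also that $v\le M$. Then $v$ has a continuous representative and
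\[
\max_\Sigma v\le C\big(\min_\Sigma v+r\big),
\]
where $C$ depends only on $n$, $\phi$ and, if (A1) fails, on $M$.
\end{prop}

This is \cite[Theorem~4.1]{HHL}, applied along a chain of cubes. Our minimizers are local quasiminimizers in the sense of that paper, by Lemma~\ref{lem:zero} applied to truncations of the perturbation.

If $v\in\W(B_{2r})$ is continuous near $\Sigma_r$ and $v\le k$ on $\Sigma_r$, then $(v-k)_+\in\Wo(B_{3r/2})$, being the limit of $(v-k-1/i)_+$. In particular, a superminimizer in $B_{2r}$ which is continuous near $\Sigma_r$ satisfies
\begin{equation}\label{eq:minpr}
v\ge\min_{\Sigma_r}v\quad\text{a.e.\ in }B_{3r/2}.
\end{equation}

A \emph{potential of height $h$} for $(K,U)$ is a function $0\le v\le h$ minimizing $\F$ in $S^h(K,U)$. It is a superminimizer in $U$, a minimizer in $U\setminus K$, and equals $h$ a.e.\ on $K$.

\begin{lem}\label{lem:lower}
Let $K\subset\overline B_r$ and let $v$ be a potential of height $h$ for $(K,B_{2r})$. If $0<k\le h$ and $v\le k$ a.e.\ outside $B_{3r/2}$, then $\frac kh\F(v)\lesssim r^n\phi^+_{B_{2r}}(k/r)$.
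\end{lem}

\begin{proof}
Take a cut-off $\eta\in C_0^\infty(B_{2r})$ with $\eta=1$ on $B_{3r/2}$ and $|\nabla\eta|\lesssim1/r$. Since $2k+(h-k)^2/h\ge h$, the function $2k\eta+(1-\frac kh)(v-k)_+$ belongs to $S^h(K,B_{2r})$. The gradients of its two terms live on disjoint sets. By convexity, $\F(v)\le\F(2k\eta)+(1-\frac kh)\F(v)$.
\end{proof}

The following notion takes the place of an upper bound for the Riesz measure.

\begin{defn}
A function $v\in\W(U)$ has \emph{flux at most $m$} in $U$ if
\[
\F(v,U)\le\F(v-\xi,U)+mt\qquad\text{whenever }\xi\in\Wo(U),\ 0\le\xi\le t .
\]
\end{defn}

\begin{lem}\label{lem:flux}
Let $v$ be a potential of height $1$ for $(K,U)$ and let $B$ be a ball with $2B\subset U$. Then $v$ has flux at most $C^2_\phi(K\cap\overline B,2B)$ in $B$.
\end{lem}

\begin{proof}
Let $\xi\in\Wo(B)$ with $0\le\xi\le t$. By approximation we may assume that $\xi$ has compact support in $B$. Let $\zeta$ be a test function for $C^2_\phi(K\cap\overline B,2B)$ and put
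\[
v^*:=\frac{(v-\xi)+t\max\{v,\zeta\}}{1+t}.
\]
If $v$ is replaced by a test function for $C^1_\phi(K,U)$, this expression is at least $(1-t+2t)/(1+t)=1$ near $K\cap\overline B$. It is also at least $1$ near $K\setminus B$, where $\xi=0$. Hence $v^*\in S^1(K,U)$. By minimality and convexity,
\[
(1+t)\F(v)\le(1+t)\F(v^*)\le\F(v-\xi)+t\F(v)+t\F(\zeta).
\]
It remains to take the infimum over $\zeta$.
\end{proof}

Next we show that Poisson modification does not increase the flux.

\begin{lem}\label{lem:poisson}
Let $v$ have flux at most $m$ in $U$ and let $A,D\Subset U$ be open. If $\tilde v\in v+\Wo(A)$ is a minimizer in $A$ and $\tilde v\le v$, then $\tilde v$ has flux at most $m$ in $D$.
\end{lem}

\begin{proof}
All energies in this proof are taken over $U$. Let $\xi\in\Wo(D)$, $0\le\xi\le t$, and let $\eta\in C_0^\infty(U)$ be a cut-off with $\eta=1$ on $A\cup D$. Put
\[
P:=\max\{v-t\eta,\tilde v-\xi\},\qquad N:=\min\{v-t\eta,\tilde v-\xi\}.
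\]
Since $0\le v-P\le t\eta$, we have $\F(P)\ge\F(v)-mt$. The function $N-(\tilde v-t\eta)=\min\{v-\tilde v,t\eta-\xi\}$ lies between $0$ and $v-\tilde v$, so it belongs to $\Wo(A)$. As $\tilde v-t\eta$ is a minimizer in $A$,
\[
\F(N)\ge\F(\tilde v-t\eta)=\F(v-t\eta)+\F(\tilde v)-\F(v).
\]
The equality holds because $\eta$ is constant on $A$ and $\tilde v=v$ outside $A$. Now \eqref{eq:lattice} gives
\[
\F(\tilde v-\xi)=\F(P)+\F(N)-\F(v-t\eta)\ge\F(\tilde v)-mt.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:upper}
Let $r\le1$ and $D:=B_{6r}$. Suppose that $u\in\W(D)$ has flux at most $m\le1$ in $D$, that $u\le1$ and $u_+\in\Wo(D)$, and that $u$ is a continuous minimizer in $A_r$. Then
\[
\max_{\Sigma_r}u\lesssim r\,g^{-1}(m/r^{n-1})+r .
\]
\end{lem}

\begin{proof}
Let $w$ minimize $\F$ among the functions in $\Wo(D)$ that lie above $u$. We may assume $0\le w\le1$. Clearly $w$ is a superminimizer in $D$. For $0\le\xi\in\Wo(D)$ the function $\max\{w-\xi,u\}$ is a competitor, and $\min\{w-\xi,u\}=u-\xi'$ with $0\le\xi'\le\xi$. By \eqref{eq:lattice},
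\[
\F(w)\le\F(w-\xi)+\F(u,D)-\F(u-\xi',D).
\]
Thus $w$ has flux at most $m$ in $D$. It is also a subminimizer in $A_r$, and hence a minimizer there. The choice $\xi=\min\{w,t\}$ gives $\F(\min\{w,t\})\le mt$. In particular $\F(w)\le1$, so Proposition~\ref{prop:harnack} yields
\[
\max_{\Sigma_r}u\le\max_{\Sigma_r}w\lesssim d+r,\qquad d:=\min_{\Sigma_r}w\le1 .
\]
We may assume $d\ge r$. By \eqref{eq:minpr}, $\min\{w,d\}=d$ in $B_{3r/2}$, so \eqref{eq:fried} gives $r^n\phi_D^-(d/r)\lesssim md\le1$. Either case of \eqref{eq:A1} now shows that $r^n\phi(x_0,d/r)\lesssim md$. This means that $g(d/r)\lesssim m/r^{n-1}$.
\end{proof}

\section{Continuity up to the boundary}

The two halves of Theorem~\ref{thm:wiener} rest on the following two propositions. Write $\omega(r):=r\,g^{-1}(\gamma(r)/r^{n-1})$, so that the integral in \eqref{eq:thin} is $\int_0^1\omega(r)\,dr/r$.

\begin{prop}\label{prop:suff}
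Let $w\ge0$ be a subminimizer in $B_R$ with $\eta w\in\Wo(\Omega)$ for all $\eta\in C_0^\infty(B_R)$; in particular $w=0$ a.e.\ on $E\cap B_R$. If (A1) fails, assume that $w$ is bounded. If $E$ is not $\phi$-thin at $x_0$, then $M(r):=\esssup_{B_r}w\to0$ as $r\to0$.
\end{prop}

\begin{proof}
We suppose that $M_0:=\lim_{r\to0}M(r)>0$ and verify \eqref{eq:thin}. Throughout, $r$ is small and constants may depend on $w$ but not on $r$. Let $\eta\in C_0^\infty(B_{3r/2})$ be a cut-off equal to $1$ near $\overline B_r$.

Let $\tilde w\in w+\Wo(B_{2r})$ be a minimizer in $B_{2r}$. By Lemma~\ref{lem:comp} we may assume $w\le\tilde w\le M(2r)$. Since $\F(\tilde w,B_{2r})\le\F(w,B_{2r})\le1$, Proposition~\ref{prop:harnack} gives
\[
M(r)\lesssim\min_{\overline B_{3r/2}}\tilde w+r<\infty .
\]
Hence $M_0<\infty$, and $\tilde w\ge h_0$ in $B_{3r/2}$ for some $h_0>0$ independent of $r$. Then $\tilde w-w+\eta w\ge h_0$ near $K_r$, so $\tilde w-w\in S^{h_0}(K_r,B_{2r})$. Consequently
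\[
\gamma(r)\lesssim\F(\tilde w-w)\lesssim\F(w,B_{2r})\to0 .
\]

Next let $h:=M(2r)\in[M_0,2M_0]$ and let $v$ be a potential of height $h$ for $(K_r,B_{2r})$. The function $\min\{v,h-w\}$ is non-negative and lies between $\eta v-\eta w$ and $v$, so it belongs to $S^h(K_r,B_{2r})$. Since $h-w$ is a superminimizer, Lemma~\ref{lem:comp} shows that it is again a potential. We may thus assume $v\le h-w$.

As $\F(v)\approx\gamma(r)\to0$, Proposition~\ref{prop:harnack} applies to $v$ in $A_r$. Together with \eqref{eq:minpr} it gives
\[
k:=\max_{\Sigma_r}v+r\lesssim\essinf_{B_r}v+r\le M(2r)-M(r)+r .
\]
In particular $k\le\min\{h,1\}$ for small $r$. By the maximum principle, $v\le k$ in $B_{2r}\setminus\overline B_{3r/2}$. Lemma~\ref{lem:lower} yields $k\gamma(r)\lesssim r^n\phi^+_{B_{2r}}(k/r)$. It follows that
\[
k\gamma(r)\lesssim r^n\phi(x_0,k/r).
\]
Indeed, \eqref{eq:A1} applies if the right-hand side is at most $1$, and otherwise we use $k\gamma(r)\le1$. Therefore $\omega(r)\lesssim k\lesssim M(2r)-M(r)+r$. Since $M$ is increasing and bounded near $0$, the last expression is integrable there with respect to $dr/r$.
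\end{proof}

\begin{prop}\label{prop:nec}
Let $E$ be $\phi$-thin at $x_0$ and let $U$ be a ball containing $\overline\Omega\cup\overline B_2$. If $\rho>0$ is small, then a potential $v$ of height $1$ for $(K_\rho,U)$ satisfies $\essliminf_{\Omega\ni x\to x_0}v\le\frac34$.
\end{prop}

\begin{proof}
We have
\[
\int_{1/4}^1\sum_{j\ge0}\omega(4^{-j}t)\,\frac{dt}t=\int_0^1\omega(r)\,\frac{dr}r<\infty ,
\]
so the sum is finite for some $t$. Let $\delta>0$. After discarding finitely many terms we obtain radii $r_j=4^{-j}r_0\le1$ such that
\[
\sum_{j\ge0}\big(\omega(r_j)+r_j\big)\le\delta\qquad\text{and}\qquad C_\phi^2(K_r,B_{2r})\le1\quad\text{for }r\le r_0 .
\]
Since $\F(v)\le\gamma(\rho)\to0$, inequality \eqref{eq:fried} shows that $v\to0$ in $L^1$ as $\rho\to0$. Let $\rho<r_1$ be so small that $\essinf_{B_{r_1}}v\le r_1$.

For $j\ge1$ let $v_j\in v+\Wo(A_{r_j})$ be a minimizer in $A_{r_j}$, with $v_1=v$. By Lemma~\ref{lem:comp} we may assume $0\le v_j\le v$. As $\F(v_j)\le\F(v)\le1$, the function $v_j$ is continuous in $A_{r_j}$. Put $a_j:=\max_{\Sigma_{r_j}}v_j$. Proposition~\ref{prop:harnack} and \eqref{eq:minpr} give $a_1\lesssim r_1$.

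By Lemma~\ref{lem:flux}, $v$ has flux at most $m_j:=C^2_\phi(K_{r_{j-1}},B_{2r_{j-1}})$ in $B_{r_{j-1}}=B_{4r_j}$. Here $m_j\le1$ and $m_j\approx\gamma(r_{j-1})$. The function $\tilde v:=\min\{v_j,v_{j+1}\}$ is the modification of $v$ in the two disjoint annuli $A_{r_j}$ and $A_{r_{j+1}}$. By Lemma~\ref{lem:poisson} it has flux at most $m_j$ in $D:=B_{3r_j/2}=B_{6r_{j+1}}$. Also $(\tilde v-a_j)_+\in\Wo(D)$. Lemma~\ref{lem:upper} for $\tilde v-a_j$ gives
\[
a_{j+1}-a_j\lesssim\omega(r_{j-1})+r_j .
\]
Summing, we get $a_j\lesssim\delta$. We choose $\delta$ so that $a_j\le\frac12$ for all $j$.

If $v\ge\frac34$ a.e.\ in $A_{r_j}$, then $(\frac34-v_j)_+\le v-v_j\in\Wo(A_{r_j})$. The minimum principle would then give $v_j\ge\frac34$ in $A_{r_j}$, which is false. So $v<\frac34$ on a set of positive measure in every $A_{r_j}$. Since $v=1$ a.e.\ on $K_\rho$, almost all of this set lies in $\Omega$ when $j$ is large.
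\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
Assume (i) and let $u$ be as in (ii). Let $k$ be a real number larger than $f(x_0)$ and $\esslimsup_{x\to x_0}\psi$. Choose a small $R$ with $f,\psi\le k$ a.e.\ in $\Omega\cap B_{2R}$. Put $w:=(u-k)_+$ in $\Omega$ and $w:=0$ on $E$. Since $w\le|u-f|$ in $\Omega\cap B_{2R}$, Lemma~\ref{lem:zero} gives $\eta w\in\Wo(\Omega)$ for $\eta\in C_0^\infty(B_{2R})$. In particular $w\in\W(B_R)$.

For $0\le\xi\in\Wo(B_R)$ set $\xi':=\min\{\xi,w\}\in\Wo(\Omega)$. Then $u-\xi'\in\K^f_\psi(\Omega)$, and $u=w+k$ on $\{\xi'>0\}$. Minimality of $u$ gives
\[
\F(w,B_R)\le\F(w-\xi',B_R)=\F((w-\xi)_+,B_R)\le\F(w-\xi,B_R).
\]
Thus $w$ is a subminimizer, and Proposition~\ref{prop:suff} shows that $\esslimsup_{x\to x_0}u\le k$. For $k<f(x_0)$ the same argument, with $w=(k-u)_+$ and the competitor $u+\xi'$, shows that $\essliminf_{x\to x_0}u\ge k$. Together with $u\ge\psi$ this proves (ii).

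The minimizers in (iii) are bounded by Lemma~\ref{lem:comp}, so (ii) implies (iii).

Finally suppose that $E$ is $\phi$-thin at $x_0$, and take $\rho$ and $v$ from Proposition~\ref{prop:nec}. Let $f\in C_0^\infty(B_\rho)$ be a cut-off with $f(x_0)=1$ and let $u$ be a minimizer in $\K^f_{-\infty}(\Omega)$. If $v_i\to v$ are non-negative test functions, then $(f-v_i)_+$ has compact support in $\Omega$. Hence $(f-v)_+\in\Wo(\Omega)$. Since $(u-v)_+\le|u-f|+(f-v)_+$, also $(u-v)_+\in\Wo(\Omega)$. By Lemma~\ref{lem:comp}, $\min\{u,v\}$ is a minimizer in $\K^f_{-\infty}(\Omega)$. Its essential lower limit at $x_0$ is at most $\frac34$, so (iii) fails.
\end{proof}

\begin{rem}\label{rem:thin}
The fatness condition of \cite{HHb,Kar} bounds $\gamma(r)$ from below by a multiple of the capacity of $B_r$ in $B_{2r}$. By \eqref{eq:fried} this gives $\gamma(r)\gtrsim r^n\phi^-_{B_{2r}}(1/r)$. If $\gamma(r)\to0$, then \eqref{eq:A1} yields $\omega(r)\gtrsim1$. So $E$ is not $\phi$-thin at $x_0$.

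The integral alone does not decide regularity when only (A1) is assumed. Let $n<p<q$, $\kappa:=n(q-p)/q$, $x_0=0$ and
\[
\phi(x,t)\approx\min\big\{t^q,\ \min\{|x|,1\}^{-\kappa}t^p\big\}.
\]
The inverse is comparable to $\max\{\tau^{1/q},\min\{|x|,1\}^{n/p-n/q}\tau^{1/p}\}$, from which (A1) follows. A cut-off gives $\gamma(r)\lesssim r^{n-\kappa-p}$. As $\kappa+p<q$, the integral in \eqref{eq:thin} converges for every $\Omega$ with $0\in\partial\Omega$. But $\gamma(r)\to\infty$ by Morrey's inequality, so (i) holds.
\end{rem}

\section{Higher integrability of the gradient}

For the rest of the paper we assume (A1). The first lemma quantifies the classical averaging argument by which sets of finite $\mathcal H^{n-p}$-measure have zero $p$-capacity, cf.\ \cite[Section~4.7]{EG}.

\begin{lem}\label{lem:average}
Let $B$ have radius $r$, let $K\subset\overline B$ be compact, and let $Y_j$ be a maximal $\rho_j$-separated subset of $K$, where $\rho_j:=2^{-j}r$. For all $h>0$ and all integers $k\ge1$,
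\[
C_\phi^h(K,2B)\lesssim k^{-p}\sum_{j=1}^k\sum_{y\in Y_j}\rho_j^n\,\phi^+_{B(y,2\rho_j)}(h/\rho_j).
\]
\end{lem}

\begin{proof}
Let $d:=\dist(\cdot,K)$ and $\eta_j:=\min\{1,(2-2d/\rho_j)_+\}$. Then $|\nabla\eta_j|\le2/\rho_j$, and $\nabla\eta_j=0$ a.e.\ outside $\{\rho_j/2<d<\rho_j\}$. These sets are disjoint, and the $j$th one is covered by the balls $B(y,2\rho_j)$, $y\in Y_j$. We use the test function $\frac hk\sum_{j=1}^k\eta_j$ and (aInc).
\end{proof}

In the next two statements $E$ is uniformly $\phi$-fat, and constants may depend on $c_*$ and $T$.

\begin{lem}\label{lem:mazya}
For $T\ge1$ there is $\lambda_1\ge1$ with the following property. Let $B=B(z,r)$ with $z\in E^*$ and $r\le R$. If $v\in\Wo(\Omega)$, $\F(v,2B)\le T$ and $v_{2B}\ge\lambda r$ for some $\lambda\ge\lambda_1$, then
\[
r^n\phi_{2B}^+(\lambda)\lesssim\F(v,2B).
\]
\end{lem}

\begin{proof}
Let $\eta\in C_0^\infty(2B)$ be a cut-off with $\eta=1$ near $\overline B$ and $|\nabla\eta|\lesssim1/r$. Then $\eta(v_{2B}-v)\in S^{\lambda r}(E\cap\overline B,2B)$. By Proposition~\ref{prop:SP},
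\[
\Gamma:=C_\phi^{\lambda r}(E\cap\overline B,2B)\lesssim\F(v,2B)+r^n\lesssim1 .
\]
Fix a constant $N\ge1$ with $\Gamma/N<c_*$, and let $\lambda_1\ge N$. Condition \eqref{eq:fat} at the level $\lambda/N$ gives
\[
c_*\min\{r^n\phi(z,\lambda/N),1\}\le\Gamma/N<c_* .
\]
So the minimum is attained by its first entry, and \eqref{eq:A1} yields $r^n\phi^+_{2B}(\lambda)\lesssim\F(v,2B)+r^n$. Since $\phi_{2B}^+(\lambda)\gtrsim\lambda_1^p$, the term $r^n$ is absorbed when $\lambda_1$ is large.
\end{proof}

\begin{prop}[Boundary Poincar\'e inequality]\label{prop:bdry}
For $\theta>0$ and $T\ge1$ there is $C=C(n,\phi,c_*,T,\theta)$ such that
\[
\fint_{2B}\phi\Big(x,\frac{|v|}r\Big)dx\le\theta\fint_{2B}\phi(x,|\nabla v|)\,dx+C\Big(\fint_{2B}\phi(x,|\nabla v|)^{1/s}dx\Big)^s+C
\]
whenever $B=B(z,r)$, $z\in E^*$, $r\le R$, $v\in\Wo(\Omega)$ and $\F(v,2B)\le T$.
\end{prop}

\begin{proof}
We may assume $v\ge0$. Put $\lambda:=v_{2B}/r$. By Proposition~\ref{prop:SP} it suffices to bound $\phi^+_{2B}(\lambda)$ by an expression of the form on the right-hand side. This is trivial if $\lambda\le\lambda_1$, so let $\lambda>\lambda_1$.

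Let $k$ be a large integer and use the notation of Lemma~\ref{lem:average} with $K:=E^*\cap\overline B$. For $y\in K$ and $1\le j\le k$ we have $B(y,2\rho_j)\subset2B$ and
\[
|v_{B(y,2\rho_j)}-v_{2B}|\le C(n)2^{kn}r\fint_{2B}|\nabla v|\,dx .
\]
If the right-hand side is at least $\lambda r/2$, then $\lambda\lesssim_k\fint_{2B}|\nabla v|\,dx$, and Proposition~\ref{prop:SP} gives the required bound.

Otherwise $v_{B(y,2\rho_j)}\ge\lambda r/2$ for all these $y$ and $j$. Lemma~\ref{lem:mazya} in $B(y,\rho_j)$, at the level $\lambda r/(2\rho_j)\ge\lambda_1$, gives
\[
\rho_j^n\phi^+_{B(y,2\rho_j)}(\lambda r/\rho_j)\lesssim\F(v,B(y,2\rho_j)).
\]
For fixed $j$ the balls $B(y,2\rho_j)$, $y\in Y_j$, have bounded overlap. Thus \eqref{eq:fat} and Lemmas~\ref{lem:remov} and~\ref{lem:average} yield
\[
\min\{r^n\phi(z,\lambda),1\}\lesssim k^{1-p}\F(v,2B)\le k^{1-p}T,
\]
with a constant independent of $k$. For large $k$ the minimum is therefore less than $1$. By \eqref{eq:A1},
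\[
\phi^+_{2B}(\lambda)\lesssim k^{1-p}\fint_{2B}\phi(x,|\nabla v|)\,dx .
\]
Since $p>1$, the coefficient is as small as we wish.
\end{proof}

The next lemma combines the two Caccioppoli inequalities of \cite[Section~7]{Kar} and is proved in the same way.

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
Let $u\in\K^f_\psi(\Omega)$ be a $Q$-quasiminimizer and let $B$ have radius $r$. Suppose that $w\in\W(\Omega)$, $w\ge\psi$, and $\eta(u-w)\in\Wo(\Omega)$ for all $\eta\in C_0^\infty(2B)$. Then
\[
\F(u,B\cap\Omega)\lesssim_QI:=\int_{2B\cap\Omega}\Big[\phi\Big(x,\frac{|u-w|}r\Big)+\phi(x,|\nabla w|)\Big]dx .
\]
\end{lem}

\begin{proof}
For $1\le a<b\le2$ take a cut-off $\eta\in C_0^\infty(bB)$ with $\eta=1$ on $aB$ and $|\nabla\eta|\le2/((b-a)r)$. Then $v:=(1-\eta)u+\eta w\in\K^f_\psi(\Omega)$, and $\nabla u=\nabla w$ a.e.\ on $aB\cap\{u=v\}$. With $Z(a):=\F(u,aB\cap\Omega)$ we get
\[
Z(a)\le I+Q\F(v,bB\cap\Omega)\le C\big(Z(b)-Z(a)\big)+C(b-a)^{-q}I .
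\]
We add $CZ(a)$ to both sides, divide by $C+1$ and apply the iteration lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(a)]
Let $B_0$ have radius at most $R$ and satisfy $\int_{2B_0}(G+H)\,dx\le T$. Let $B$ be a ball of radius $r$ with $6B\subset2B_0$. We verify \eqref{eq:gehring} with $H+1$ in place of $H$.

Suppose first that $2B\cap E^*=\emptyset$. By Lemma~\ref{lem:remov} we may apply Lemma~\ref{lem:cacc} with $w:=\psi-\psi_{2B}+u_{2B}\ge\psi$, or with $w:=u_{2B}$ if $\psi\equiv-\infty$. The same lemma allows us to use Proposition~\ref{prop:SP} for $u$ and $\psi$ in $2B$. This gives
\[
\fint_BG\,dx\lesssim\Big(\fint_{2B}G^{1/s}dx\Big)^s+\fint_{2B}H\,dx+1 .
\]

Suppose next that there is $z\in2B\cap E^*$. Then $2B\subset B(z,4r)\subset6B$ and $2r\le R$. Let $w:=\max\{f,\psi\}$. Since $0\le w-f\le|u-f|$, we have $v:=u-w\in\Wo(\Omega)$. Also $\phi(\cdot,|\nabla v|)\lesssim G+H$. Lemma~\ref{lem:cacc}, Proposition~\ref{prop:bdry} for $B(z,2r)$ and H\"older's inequality give
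\[
\fint_BG\,dx\le C\theta\fint_{6B}G\,dx+C_\theta\Big(\fint_{6B}G^{1/s}dx\Big)^s+C_\theta\fint_{6B}(H+1)\,dx ,
\]
where $C$ does not depend on $\theta$. We choose $\theta=1/(2C)$.

Lemma~\ref{lem:gehring} now gives \eqref{eq:RH} for $B_0$. Covering $\Omega$ by finitely many balls of radius $R$, we obtain \eqref{eq:global}.
\end{proof}

For the converse we note that potentials solve obstacle problems in $\Omega$ whose data vanish near the centre.

\begin{lem}\label{lem:potobs}
Let $w$ be a potential of height $h$ for $(E\cap\overline B,2B)$. Then $u:=h-w$ is a minimizer in $\K^f_f(\Omega)$ for some $f\in\W(\Omega)$ which vanishes in $\Omega\cap\frac12B$.
\end{lem}

\begin{proof}
Let $\eta\in C_0^\infty(B)$ be a cut-off with $\eta=1$ on $\frac12B$, and let $f:=(1-\eta)u\le u$. If $w_i\to w$ are test functions with $w_i\le h$, then $\eta(h-w_i)$ has compact support in $\Omega$. So $u-f=\eta u\in\Wo(\Omega)$, and $u\in\K^f_f(\Omega)$.

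Let $u+\xi\in\K^f_f(\Omega)$. Then $\xi\in\Wo(\Omega)$ and $\xi\ge0$ outside $B$. If $\zeta\in C^\infty_0(2B)$ is a cut-off equal to $1$ near $\overline B$, then
\[
\zeta w-\zeta\xi\le(w-\xi)_+\le w+\zeta|\xi|\quad\text{a.e.\ in }\R^n .
\]
Hence $(w-\xi)_+\in S^h(E\cap\overline B,2B)$ and $\F(w)\le\F(w-\xi)$. Since $\nabla\xi=0$ a.e.\ on $E$, it follows that $\F(u,\Omega)\le\F(u+\xi,\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(b)]
Constants may now depend on $\varepsilon$ and $C$ in \eqref{eq:RH}. Write $c(B,h):=C^h_\phi(E\cap\overline B,2B)$, and let $\tau\in(0,1)$ be a small constant to be chosen. Fix $B_0=B(z,r_0)$ and $\lambda$ with
\begin{equation}\label{eq:range}
z\in E^*,\qquad r_0\le R,\qquad\lambda\ge1/\tau,\qquad r_0^n\phi(z,\lambda)\le1 .
\end{equation}
Put $\Lambda:=\phi(z,\lambda)\gtrsim\tau^{-p}$. By \eqref{eq:A1}, $\phi(\cdot,\lambda)\approx\Lambda$ in $2B_0$.

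We claim that if $B=B(x,r)$, $2B\subset2B_0$, $h\ge\lambda r/\tau$ and $|y-x|\le r/8$, then
\begin{equation}\label{eq:step}
c(B,h)\le r^n\Lambda\quad\Longrightarrow\quad c\big(B(y,r/16),2h\big)\le(r/16)^n\Lambda .
\end{equation}
Let $w$ be a potential for $c(B,h)$, so that $\F(w)\le r^n\Lambda\le1$. Since $\nabla w=0$ a.e.\ on $E\cap B$, Lemma~\ref{lem:potobs} and \eqref{eq:RH} for the ball $D:=\frac14B$ give
\[
\fint_D\phi(\cdot,|\nabla w|)^{1+\varepsilon}\lesssim\Lambda^{1+\varepsilon}.
\]
By \eqref{eq:fried}, $\phi^-_{2B}(w_{2B}/r)\lesssim\Lambda\lesssim\phi_{2B}^-(\lambda)$. Thus $w_{2B}\lesssim\lambda r\le\tau h$, and so $|\{w>h/2\}|\lesssim\tau r^n$. For $v:=(4w-2h)_+\in S^{2h}(E\cap\overline B,2B)$, H\"older's inequality yields
\[
\fint_D\phi(\cdot,|\nabla v|)\lesssim\tau^{\varepsilon/(1+\varepsilon)}\Lambda .
\]
If $\tau$ is small, $v$ vanishes on at least half of $D$, whence $v_D\lesssim r\fint_D|\nabla v|$. Using both terms in Proposition~\ref{prop:SP}, we get
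\[
\fint_D\phi(\cdot,v/r)\lesssim\tau^{\varepsilon/(1+\varepsilon)}\Lambda+1 .
\]
We multiply $v$ by a cut-off which is supported in $B(y,r/8)\subset D$, equals $1$ near $\overline B(y,r/16)$ and has gradient $\lesssim1/r$. This shows that
\[
c\big(B(y,r/16),2h\big)\lesssim\big(\tau^{\varepsilon/(1+\varepsilon)}+\tau^p\big)r^n\Lambda .
\]
So \eqref{eq:step} holds for a suitable $\tau=\tau(n,\phi,\varepsilon,C)$.

Let $h:=\lambda r_0/\tau$ and suppose that $c(B_0,h)\le r_0^n\Lambda$. Put $r_j:=16^{-j}r_0$. Iterating \eqref{eq:step}, we find for all $y\in\overline B(z,r_0/8)$ and $j\ge1$ that
\[
c\big(B(y,r_j),h\big)\le2^{-j}c\big(B(y,r_j),2^jh\big)\le2^{-j}r_j^n\Lambda .
\]
Cover $\overline B(z,r_0/8)$ by $C(n)16^{jn}$ such balls. Let $v_j$ be the maximum of almost optimal test functions for them, truncated to $[0,h]$. Then $v_j\in\Wo(2B_0)$, $v_j=h$ near $E\cap\overline B(z,r_0/8)$, and $\F(v_j)\lesssim2^{-j}$. By \eqref{eq:fried}, $v_j\to0$ in $L^1$. Since the $v_j$ are uniformly bounded, $v_j\to0$ in $\W(\R^n)$. Thus $E\cap\overline B(z,r_0/8)$ is null, contrary to $z\in E^*$.

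Consequently $c(B_0,\lambda r_0)\approx c(B_0,h)>r_0^n\phi(z,\lambda)$, which is \eqref{eq:fat} in the range \eqref{eq:range}. Decrease $R\le1$ so that $R^n\phi(z,1/\tau)\le1$ for all $z$. The levels $1\le\lambda<1/\tau$ are then comparable to the level $1/\tau$. If $r_0^n\phi(z,\lambda)>1$, we use monotonicity in the height and the level $\lambda'\in[1/\tau,\lambda)$ with $r_0^n\phi(z,\lambda')=1$.
\end{proof}

\section{Fatness in the special cases}\label{sec:special}

Let $\operatorname{cap}_\sigma$ be the usual variational $\sigma$-capacity, $\sigma>1$. A closed set $X$ is \emph{$\sigma$-fat near $z$} if there are $c,\delta>0$ such that
\[
\operatorname{cap}_\sigma\big(X\cap\overline B(y,r),B(y,2r)\big)\ge cr^{n-\sigma}\qquad(y\in X\cap B(z,\delta),\ 0<r\le\delta).
\]
Let $N_j(y,r)$ be the largest cardinality of a $2^{-j}r$-separated subset of $X\cap\overline B(y,r)$. The next lemma is a standard mass distribution argument; for the connection between fatness and dimension see \cite{KLV}.

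\begin{lem}\label{lem:dim}
Let $\sigma>1$. Suppose that there are $k\in\mathbb N$ and $\delta>0$ such that
\begin{equation}\label{eq:count}
\max_{1\le j\le k}2^{-j(n-\sigma)}N_j(y,r)\ge2\cdot8^n\qquad(y\in X\cap B(z,\delta),\ 0<r\le\delta).
\end{equation}
Then $X$ is $\sigma'$-fat near $z$ for all $\sigma'$ in a neighbourhood of $\sigma$.
\end{lem}

\begin{proof}
For exponents above $n$ a single point is fat, so let $\sigma\le n$. Put $d:=n-\sigma+\frac1{k+3}$, and let $y\in X\cap B(z,\delta/2)$ and $r\le\delta/2$. Starting from $B(y,r/2)$, replace each ball $B(x,\rho)$ by the $N=N_j(x,\rho)$ balls of radius $\rho':=2^{-j}\rho/8$ centred at the separated points given by \eqref{eq:count}, and repeat. Then $N\ge2(\rho/\rho')^{n-\sigma}\ge(\rho/\rho')^d$. The closed doubles of the new balls are disjoint and lie in the closed double of the old one.

Dividing the mass equally at each step gives a probability measure $\mu$ on $X\cap\overline B(y,r)$. It assigns mass at most $(2\rho/r)^d$ to the closed double of a constructed ball of radius $\rho$. For $t<r/2$, stop the construction when the radius is first at most $t$. The stopped balls are disjoint and have radii at least $2^{-k-3}t$, so at most $C(n,k)$ of their doubles meet a given ball of radius $t$. Hence $\mu(B(x,t))\le C(t/r)^d$ for all $x$ and $t$.

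Let $\sigma'>\max\{1,n-d\}$ and $t_i:=2^{2-i}r$. If $v\in C_0^\infty(B(y,2r))$ and $v\ge1$ on $X\cap\overline B(y,r)$, then the Riesz potential estimate and H\"older's inequality give
\begin{align*}
1\le\int v\,d\mu&\le C\sum_{i\ge0}t_i^{1-n}\int|\nabla v(x)|\,\mu(B(x,t_i))\,dx\\
&\le C\|\nabla v\|_{\sigma'}\sum_{i\ge0}t_i^{1-n/\sigma'}(t_i/r)^{d/\sigma'}\le Cr^{1-n/\sigma'}\|\nabla v\|_{\sigma'} .\qedhere
\end{align*}
\end{proof}

Define the lower index at infinity by
\[
i(z):=\sup\{\sigma:\ \phi(z,t)/t^\sigma\text{ is almost increasing on }[1,\infty)\}\in[p,q].
\]

\begin{prop}\label{prop:explicit}
If $E$ is uniformly $\phi$-fat, then $E^*$ is $i(z)$-fat near every $z\in\partial\Omega$. The converse holds provided that, for all $z\in\partial\Omega$ and $\sigma<i(z)$, the functions $\phi(x,t)/t^\sigma$ are almost increasing on $[1,\infty)$ uniformly for $x$ near $z$.
\end{prop}

\begin{proof}
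We take $X=E^*$. Let $E$ be uniformly $\phi$-fat and fix $z$ and $k$. There is $\lambda\ge1$ with
\[
\phi(z,2^j\lambda)\le2\cdot2^{j\,i(z)}\phi(z,\lambda)\qquad(1\le j\le k).
\]
Otherwise every $t\ge1$ would admit $1\le j\le k$ with $\phi(z,2^jt)\ge2^{j(i(z)+1/k)}\phi(z,t)$. By iteration, $\phi(z,t)/t^{i(z)+1/k}$ would then be almost increasing on $[1,\infty)$.

Choose $\delta\le R$ with $\delta^n\phi(z,2^k\lambda)\le1$. By \eqref{eq:A1}, $\phi(\cdot,2^j\lambda)\approx\phi(z,2^j\lambda)$ in $B(z,3\delta)$ for $0\le j\le k$, with constants independent of $k$. For $y\in E^*\cap B(z,\delta)$ and $r\le\delta$, condition \eqref{eq:fat} and Lemmas~\ref{lem:remov} and~\ref{lem:average} give
\[
c_*\lesssim k^{-p}\sum_{j=1}^k2^{-j(n-i(z))}N_j(y,r).
\]
Since $p>1$, this implies \eqref{eq:count} with $\sigma=i(z)$ when $k$ is large. Lemma~\ref{lem:dim} proves the first claim.

Conversely, let $E^*$ be $i(z)$-fat near $z$. Lemma~\ref{lem:average} for the integrand $t^{i(z)}$ gives \eqref{eq:count} in the same way. So $E^*$ is $\sigma$-fat near $z$ for some $1<\sigma<i(z)$; this is the local form of Lewis's theorem \cite{Lew,BKR}. Let $B=B(y,r)$ be a small ball with $y\in E^*$ close to $z$, let $\lambda\ge1$, and let $v$ be a test function for $C^{\lambda r}_\phi(E\cap\overline B,2B)$. Then $v\in W_0^{1,\sigma}(2B)$ and
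\[
cr^n\le\int_{2B}(|\nabla v|/\lambda)^\sigma dx .
\]
For a small constant $\kappa>0$, the set $\{|\nabla v|\le\kappa\lambda\}$ contributes at most $cr^n/2$. On its complement, $(|\nabla v|/\lambda)^\sigma\le C\phi(x,|\nabla v|)/\phi^-_{2B}(\lambda)$ by the additional hypothesis. Hence $r^n\phi^-_{2B}(\lambda)\le C\F(v)$, and \eqref{eq:min} gives \eqref{eq:fat} for $B$.

By compactness, \eqref{eq:fat} holds for small balls centred in a neighbourhood of $\partial\Omega$. Small balls centred at the other points of $E$ lie in $E$, and for them \eqref{eq:fat} follows from \eqref{eq:fried} and \eqref{eq:min}.
\end{proof}

\begin{rem}\label{rem:density}
If $|E\cap B(z,r)|\ge cr^n$ for $z\in\partial\Omega$ and small $r$, then the same holds for all $z\in E$ with a smaller constant. So \eqref{eq:fried} and \eqref{eq:min} give \eqref{eq:fat}. The computation above with $\sigma=p$ needs no additional hypothesis, so uniform $p$-fatness of $E$ also implies \eqref{eq:fat}. For example, a ball with a closed $(n-1)$-dimensional disc removed from its interior satisfies \eqref{eq:fat} for every $\phi$ considered here, although it fails the measure density condition.
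\end{rem}

\begin{rem}
The additional hypothesis in Proposition~\ref{prop:explicit} holds in the three model cases. Hence the estimate \eqref{eq:RH} is valid if and only if, near every $z\in\partial\Omega$, the set $E^*$ is
\begin{itemize}
\item $i$-fat, for an Orlicz function with lower index $i$ at infinity;
\item $p(z)$-fat, for $t^{p(x)}$ with $p(\cdot)$ $\log$-H\"older continuous and $1<\inf p\le\sup p<\infty$;
\item $p$-fat if $a(z)=0$ and $q$-fat if $a(z)>0$, for $t^p+a(x)t^q$ with $0\le a\in C^{0,\alpha}$ bounded and $q/p\le1+\alpha/n$.
\end{itemize}
The last condition is that of \cite{BKR}, imposed on $E^*$.
\end{rem}

\end{document}
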